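\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ce}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\hyp}[4]{{}_{#1}F_{#2}\biggl[\genfrac..{0pt}{}{#3}{#4};1\biggr]}

\begin{document}

\title{Hexagons with arbitrary dents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Fischer counted the lozenge tilings of a hexagon with dents on five
sides by a Pfaffian whose entries are products or single sums. We give a short
proof of their theorem, in which all the entries come from the coefficients of
$(s-t)^x(t-r)^y(r-s)^z$ and one Chu--Vandermonde summation. The same argument
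gives a determinant with explicit entries for dents on all six sides, a case for
which they left such a formula as an open problem.
\end{abstract}

\maketitle

\section{Introduction}

Write $\M(R)$ for the number of lozenge tilings of a region $R$ on the triangular
lattice. By MacMahon's theorem on boxed plane partitions \cite{MacM}, the hexagon
$H_{a,b,c}$ with sides $a,b,c,a,b,c$ satisfies
\begin{equation}\label{mac}
\M(H_{a,b,c})=\prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1}.
\end{equation}
Eisenk\"olbl \cite{Eis} treated hexagons in which three alternating sides have
one dent each, and Ciucu \cite{Ciu} allowed any number of dents on these sides.
Ciucu and Fischer \cite{CF} then obtained a Pfaffian with explicit entries for
dents on five sides, and a Pfaffian of Pfaffians for dents on six.

The Pfaffian shape of the answer is a general fact about planar graphs
\cite{Ciu}. The difficulty lies in the entries, which fall into five families.
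In \cite{CF}, three families are quoted from \cite{CLP} and \cite{Ciu}. The other
two are established by separate inductions based on Kuo's condensation
\cite{Kuo}. Each induction ends in a quadratic identity between six
hypergeometric series, which is verified through a chain of contiguous relations.

In this paper we find all the entries without recurrences for tiling numbers.
Up to sign and a common factor, they are entries of the inverse of an adjacency
matrix. We write down the relevant columns of the inverse and check them, using
only the binomial theorem, Pascal's rule and the Chu--Vandermonde sum.

The use of the inverse adjacency matrix goes back to Kasteleyn \cite{Kas} and
Kenyon \cite{Ken}. The works closest to ours are those of Petrov \cite{Pet} and
Gilmore \cite{Gil}, who determined the whole inverse for $H_{a,b,c}$. Petrov
obtains a binomial term plus a double contour integral, from an Eynard--Mehta
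type theorem and a limit $q\to1$; our formula \eqref{Fb} also has the shape of a
binomial term plus a correction. Gilmore evaluates lattice path determinants, and
points out the connection with Ciucu's Pfaffian. Labelling unit triangles by
monomials in $X,Y,Z$, so that adjacency becomes multiplication by $X+Y+Z$, is a
device found in \cite{CGJL,CN}. We substitute for $X,Y,Z$ three differences whose
sum is zero. No result of these papers is assumed below.

\section{Statement of main results}

Let $a,b,c,k$ be non-negative integers, $N=a+b+c+k$, and let $H=H^k_{a,b,c}$ be
the hexagon with sides $a,b+k,c,a+k,b,c+k$, clockwise from the top. Its southern,
northeastern and northwestern sides extend to a triangle $T$ of side $N$. Give a
unit triangle of $T$ the coordinates $(x,y,z)$ if it is separated from these
three sides by $x$, $y$ and $z$ lattice strips, respectively. Then $x+y+z$ is
$N-1$ for up-pointing and $N-2$ for down-pointing triangles, and the neighbors of
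a down-pointing $(x,y,z)$ are
\[
(x+1,y,z),\qquad(x,y+1,z),\qquad(x,y,z+1).
\]
The hexagon is $T$ without its three \emph{corners}: the top one $x\ge N-a$, the
left one $y\ge N-b$ and the right one $z\ge N-c$.

A \emph{dent} is a unit triangle of $H$ with an edge on the boundary of $H$.
Up-pointing dents are denoted by $\al$; they have $x=0$, $y=0$ or $z=0$.
Down-pointing dents are denoted by $\be$; they lie on the northern, southeastern
or southwestern side. We count the tilings of
\[
R=H\setminus\{\al_1,\dots,\al_{n+k},\be_1,\dots,\be_n\}.
\]
For $1\le j\le k$, let $u_j=(0,a+c+k-j,b+j-1)$ be the $j$th up-pointing triangle
from the left on the southern side, and let $\ce_j$ be the down-pointing triangle
just below it. Put $\bar H=H\cup\{\ce_1,\dots,\ce_k\}$.

Throughout, $\binom mi=0$ unless $0\le i\le m$, and
$(w)_i=w(w+1)\cdots(w+i-1)$. For non-negative integers with $A+B+C=N-1$, define a
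function on the up-pointing triangles of $T$ by\footnote{Up to normalization,
this is the classical generating function of the Clebsch--Gordan coefficients.
We do not use this fact.}
\begin{equation}\label{phi}
\ph_{A,B,C}(x,y,z)=[r^As^Bt^C]\;(s-t)^x(t-r)^y(r-s)^z.
\end{equation}
At a dent its value is a product:
\begin{equation}\label{bdry}
\ph_{A,B,C}(x,y,z)=
\begin{cases}
(-1)^{z+A}\binom yC\binom zB,& x=0,\\[3pt]
(-1)^{x+B}\binom zA\binom xC,& y=0,\\[3pt]
(-1)^{y+C}\binom xB\binom yA,& z=0.
\end{cases}
\end{equation}
Indeed, for $x=0$ each of $s$ and $t$ occurs in one factor only, so the binomial
theorem gives the first line. The others follow by cyclic symmetry.

We attach a function to each $\ce_j$ and each $\be$. With $p=b+j-1$ and $d=k-j$,
let
\begin{equation}\label{Fc}
F_{\ce_j}=\frac{(-1)^{a+d+p}}{\binom{a+c+d}{c}}
\sum_{i=0}^{d}\binom{p+i}{i}\,\ph_{a+d-i,\,p+i,\,c}.
\end{equation}
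If $\be=(x_0,y_0,z_0)$ is on the northern side, so that $x_0=N-a-1$ and
$y_0+z_0=a-1$, let
\begin{equation}\label{Fb}
F_\be=g-\sum_{C=0}^{c-1}(-1)^{y_0+C}\lambda_C\,\ph_{a,\,x_0-C,\,C},
\end{equation}
where
\[
g(x,y,z)=(-1)^{z-z_0-1}\binom{z-z_0-1}{y_0-y},\qquad
\lambda_C=\frac{a!\,(z_0+C)!\,(N-2-z_0-C)!}{y_0!\,z_0!\,(N-1)!}.
\]
For the other two sides, define $F_\be$ by reflection. If $\be$ is on the
southeastern side, interchange $a$ with $c$ and the first coordinate with the
third. If it is on the southwestern side, interchange $a$ with $b$ and the first
coordinate with the second. By \eqref{bdry}, all the numbers $F_{\ce_j}(\al)$ and
$F_\be(\al)$ are single sums of explicit products.

\begin{theo}[{Ciucu and Fischer \cite[Theorems 1 and 3]{CF}}]\label{five}
Suppose that no $\be_j$ is on the southwestern side, or that $k=0$. List the
$\al_i$, $\be_i$ and $\ce_i$ together as $\de_1,\dots,\de_{2n+2k}$, in cyclic
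order along the boundary; a dent $u_j$ may be put on either side of $\ce_j$. Then
\begin{equation}\label{pf}
\M(R)=\frac{1}{\M(\bar H)^{n+k-1}}
\Pf\Bigl[\bigl(\M(\bar H\setminus\{\de_i,\de_j\})\bigr)_{1\le i<j\le 2n+2k}\Bigr],
\end{equation}
and the quantities on the right are as follows.
\begin{enumerate}
\item[(i)] $\M(\bar H)=\M(H_{a,b+k,c})$, which is given by \eqref{mac}.
\item[(ii)] $\M(\bar H\setminus\{\al_i,\be_j\})=\M(\bar H)\,|F_{\be_j}(\al_i)|$.
This is $0$ if $\al_i$ is some $u_\nu$, or is one of the $k$ lowest dents of the
northwestern side. Otherwise it is the number of tilings of $H_{a,b+k,c}$ with
the two dents $\al_i$ and $\be_j$.
\item[(iii)] $\M(\bar H\setminus\{\al_i,\ce_j\})=\M(\bar H)\,|F_{\ce_j}(\al_i)|$.
This is $0$ if $\al_i=u_\nu$ with $\nu\ne j$, or if $\al_i$ is one of the $j-1$
lowest dents of the northwestern side.
\item[(iv)] All other entries are $0$.
\end{enumerate}
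\end{theo}

Here ``lowest'' refers to all positions along the side, whether removed or not.
The sums in (ii) and (iii) are written differently in \cite{CF}. The proof of
Theorem~\ref{five} ends in Section~\ref{proofs}, and Section~\ref{orig} converts
our sums into the expressions printed there.

The proof also yields a formula with no restriction on the dents.

\begin{theo}\label{six}
For arbitrary dents on all six sides,
\[
\M(R)=\frac{\M(H_{a,b+k,c})}{\prod_{d=0}^{k-1}\binom{a+c+d}{c}}\;|\det E|,
\]
where $E$ is the matrix of order $n+k$ with entries
\[
E_{i,j}=F_{\be_j}(\al_i)\quad(1\le j\le n),\qquad
E_{i,n+j}=\ph_{a+k-j,\,b+j-1,\,c}(\al_i)\quad(1\le j\le k).
\]
\end{theo}

Since $\det E=\pm\Pf\bigl(\begin{smallmatrix}0&E\\-E^{t}&0\end{smallmatrix}\bigr)$,
this replaces the nested Pfaffian of \cite[Theorem 2]{CF} by a single Pfaffian
with explicit entries, as asked for in \cite[Section 5]{CF}.

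\section{Two families of functions}\label{functions}

For a function $f$ on the up-pointing triangles of $T$ and a down-pointing
triangle $v$ of $T$, let $Lf(v)$ be the sum of $f$ over the three neighbors of
$v$. We have
\begin{gather}
L\ph_{A,B,C}=0,\label{harm}\\
\ph_{A,B,C}(x,y,z)=0\quad\text{if $x\ge N-A$, $y\ge N-B$ or $z\ge N-C$}.\label{van}
\end{gather}
The first holds because $(s-t)+(t-r)+(r-s)=0$. The second holds because the
polynomial in \eqref{phi} has degree $N-1-x$ in $r$, degree $N-1-y$ in $s$ and
degree $N-1-z$ in $t$.

\begin{prop}\label{pc}
The function $F_{\ce_j}$ vanishes on the three corners and satisfies
$LF_{\ce_j}=0$. Its value at $u_\nu$ is $1$ if $\nu=j$, and $0$ otherwise.
\end{prop}

\begin{proof}
The first sentence follows from \eqref{harm} and \eqref{van}. By \eqref{bdry} and
$\binom{p+i}{i}\binom{z}{p+i}=\binom zp\binom{z-p}{i}$,
\begin{equation}\label{south}
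F_{\ce_j}(0,y,z)=(-1)^{z-p}\,\frac{\binom yc\binom zp}{\binom{a+c+d}{c}}
\sum_{i=0}^d(-1)^i\binom{z-p}{i}.
\end{equation}
At $u_\nu$ we have $z-p=\nu-j\le d$. So the value is $0$ unless $\nu=j$, in which
case $y=a+c+d$ and the value is $1$.
\end{proof}

\begin{prop}\label{pb}
The function $F_\be$ vanishes on the three corners, and $LF_\be$ is $1$ at $\be$
and $0$ elsewhere. If $\be$ is on the northern or southeastern side, then $F_\be$
vanishes wherever $y\ge a+c$, in particular at $u_1,\dots,u_k$.
\end{prop}

\begin{proof}
By reflection we may take $\be$ on the northern side. Pascal's rule
$\binom mi=\binom{m-1}{i}+\binom{m-1}{i-1}$ holds for all integers except
$m=i=0$, where the left side exceeds the right by $1$. With $m=z-z_0$ and
$i=y_0-y$, this says that $Lg$ is $1$ at $\be$ and $0$ elsewhere. By
\eqref{harm}, the same is true of $LF_\be$.

If $g(x,y,z)\ne0$, then $0\le y_0-y\le z-z_0-1$, that is, $y\le y_0$ and
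$x\le x_0$. So $g$ vanishes on the top corner and on the set $y\ge a+c$, which
contains the left corner. So do the other terms of \eqref{Fb}, by \eqref{van} and
$x_0-C\ge b+k$.

It remains to treat the right corner. Consider first its triangles $(x,0,z)$.
They have $x\le c-1$ and $z\ge a$. By \eqref{bdry}, the sum in \eqref{Fb} equals
$(-1)^{z-z_0-1}$ times
\begin{align*}
\binom za\sum_{C=0}^{x}\binom xC\lambda_C
&=\binom{z-z_0-1}{y_0}\frac{z!}{(N-1)!}
\sum_{C=0}^x\binom xC(z_0+1)_C\,(z-z_0)_{x-C}\\
&=\binom{z-z_0-1}{y_0},
\end{align*}
because the last sum is $(z+1)_x=(N-1)!/z!$ by Chu--Vandermonde. Hence
$F_\be(x,0,z)=0$. Inside the corner we have $LF_\be=0$, that is,
\[
F_\be(x,y+1,z)=-F_\be(x+1,y,z)-F_\be(x,y,z+1).
\]
So the zeros spread from the row $y=0$ to the whole corner.
\end{proof}

\section{Proof of the main results}\label{proofs}

Tilings are perfect matchings of the dual graph, whose vertices are the unit
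triangles. We need two known lemmas on matchings, and include their proofs.
Let $K$ be the matrix whose rows and columns are indexed by the down-pointing and
up-pointing triangles of $\bar H$, respectively, with entry $1$ for neighbors and
$0$ otherwise.

\begin{lem}[Kasteleyn \cite{Kas}]\label{kas}
Let $S$ consist of dents and triangles $\ce_j$, equally many pointing up and
down. Then $\M(\bar H\setminus S)$ is the absolute value of the minor of $K$
obtained by deleting the rows and columns in $S$.
\end{lem}

\begin{proof}
The non-zero terms of the minor correspond to the matchings, and we show that
they have equal signs. Two matchings differ along disjoint cycles. Let such a
cycle have length $\ell$ and enclose $v$ vertices, $e$ edges and $f$ hexagonal
faces. The cycle lies in $H$, so it encloses no element of $S$. The enclosed
vertices are therefore matched among themselves, and $v$ is even. From
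$6f=\ell+2e$ and $v-e+f=1$ we find that $\ell/2=2f-v+1$ is odd. A cyclic
permutation of $\ell/2$ columns is thus even.
\end{proof}

The second lemma is Ciucu's \cite[Theorem 2.1]{Ciu}, and the superposition
argument is that of \cite{Kuo,Ciu}.

\begin{lem}\label{pfl}
Let $G$ be a plane graph with $\M(G)>0$ perfect matchings, and let
$S=\{\de_1,\dots,\de_{2m}\}$ be vertices in cyclic order on its outer face. Then
\[
\frac{\M(G\setminus S)}{\M(G)}
=\Pf\left[\left(\frac{\M(G\setminus\{\de_i,\de_j\})}{\M(G)}\right)_{i<j}\right].
\]
\end{lem}

\begin{proof}
Put $S_1=\emptyset$ and $S_j=\{\de_1,\de_j\}$ for $j>1$. Consider the triples
$(j,\mu,\mu')$ in which $\mu$ and $\mu'$ are perfect matchings of
$G\setminus S_j$ and $G\setminus(S\setminus S_j)$. The union of $\mu$ and $\mu'$
consists of cycles, double edges, and disjoint paths that pair up the elements of
$S$. Let the path from $\de_j$ end at $\de_l$. By planarity the elements of $S$
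between these two are paired with each other, so $j-l$ is odd. Exchanging $\mu$
and $\mu'$ along this path, and replacing $j$ by $l$, is an involution on the
triples. Hence
\[
\M(G)\M(G\setminus S)=\sum_{j=2}^{2m}(-1)^j\,\M(G\setminus S_j)\,
\M(G\setminus(S\setminus S_j)).
\]
After division by $\M(G)^2$ this is the expansion of the Pfaffian along its first
row, and the lemma follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
In a tiling of $\bar H$, each $\ce_j$ is paired with $u_j$. This forces, one after
another, the $k$ strips of $H$ with $y\ge a+c$, and leaves $H_{a,b+k,c}$. So (i)
holds, $\M(\bar H)>0$, and $K$ is invertible by Lemma~\ref{kas}.
Lemma~\ref{pfl} gives \eqref{pf}. Either order of $u_j$ and $\ce_j$ is allowed,
since the boundary of the outer face visits $u_j,\ce_j,u_j$ in turn. The regions
in (iv) have unequal numbers of up-pointing and down-pointing triangles, and
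hence no tilings.

By Lemma~\ref{kas} and Cramer's rule, for $\de=\be_j$ or $\de=\ce_j$,
\[
\M(\bar H\setminus\{\al,\de\})=\M(\bar H)\,|K^{-1}(\al,\de)|.
\]
If $f$ vanishes on the three corners, then its restriction to $H$ satisfies
$Kf(v)=Lf(v)$ for $v$ in $H$, and $Kf(\ce_\nu)=f(u_\nu)$. Propositions~\ref{pc}
and~\ref{pb} therefore identify the columns of $K^{-1}$:
\begin{equation}\label{cols}
K^{-1}(\,\cdot\,,\ce_j)=F_{\ce_j},\qquad
K^{-1}(\,\cdot\,,\be)=F_\be-\sum_{\nu=1}^kF_\be(u_\nu)F_{\ce_\nu}.
\end{equation}
Under the hypothesis of the theorem the last sum is zero, by
Proposition~\ref{pb}. This proves the formulas in (ii) and (iii).

The dents singled out in (ii) have $y\ge a+c$, so $F_{\be_j}$ vanishes there. For
any other $\al_i$ the $k$ strips are forced as before. The zeros in (iii) come
from Proposition~\ref{pc} and from the factor $\binom{x}{p+i}$ in \eqref{bdry},
as the $j-1$ lowest northwestern dents have $x<p$.
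\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
The region $R$ is $\bar H$ without all the $\al_i$, $\be_j$ and $\ce_j$. By
Lemma~\ref{kas} and Jacobi's formula for the minors of an inverse matrix,
$\M(R)/\M(\bar H)$ is the absolute value of the minor of $K^{-1}$ with rows
$\al_i$ and columns $\be_j$, $\ce_j$. Equation \eqref{cols} holds for every
$\be$, so column operations replace the column of $\be_j$ by $F_{\be_j}$.
Finally, \eqref{Fc} expresses the $F_{\ce_j}$ triangularly in the
$\ph_{a+k-j,b+j-1,c}$, with diagonal coefficients $\pm\binom{a+c+k-j}{c}^{-1}$.
\end{proof}

\section{The entries in their original form}\label{orig}

We now rewrite the non-zero entries as the expressions in Propositions 1--4 of
\cite{CF}.

\subsection*{An $\al$ and a $\be$}
By (ii) it suffices to take $k=0$.

\begin{prop}[{\cite[Propositions 3 and 4]{CF}}]\label{two}
{\rm(a)} Let $H_{a,b,c}$ have dents on adjacent sides of lengths $a$ and $c$, in
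positions $j$ and $i$ from their common vertex. The number of tilings is
\begin{equation}\label{adj}
\M(H_{a,b,c-1})\,
\frac{(1+b)_{a-j}(j)_{i-1}(1+c-i)_{i-1}}{(a-j)!\,(i-1)!\,(1+b+c-i)_{i-1}}\;
\hyp32{i-c,\ j-a,\ b}{1+b,\ 1-a-c}.
\end{equation}
{\rm(b)} Let $b,c\ge1$, and let the dents be on the two sides of length $a$, one
in position $i$ from a side of length $b$, the other in position $j$ from a side
of length $c$. The number of tilings is
\begin{multline}\label{opp}
\M(H_{a-1,b,c})\,
\frac{(c)_{j-1}(1+b-j)_{i-1}(2+a-i-j)_{i+j-2}}
{(i-1)!\,(j-1)!\,(1+a+c-i)_{i-1}(1+a+b-j)_{j-1}}\\
\times\hyp43{1-i,\ 1-j,\ 1-c-j,\ 1+a+b-j}{2-c-j,\ 1+b-j,\ 2+a-i-j}.
\end{multline}
\end{prop}

The series in \eqref{opp} runs over $0\le m<\min(i,j)$. Its denominators
$(1+b-j)_m$ and $(2+a-i-j)_m$ may vanish, and are understood to be cancelled
against the prefactor.

We use Whipple's transformation \cite[Theorem 3.3.3]{AAR}. For an integer
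$h\ge0$ and $e_1+e_2+e_3+1-h=f_1+f_2+f_3$, it is the identity of rational
functions
\begin{multline}\label{whip}
\hyp43{-h,\ e_1,\ e_2,\ e_3}{f_1,\ f_2,\ f_3}
=\frac{(f_2-e_1)_h(f_3-e_1)_h}{(f_2)_h(f_3)_h}\\
\times\hyp43{-h,\ e_1,\ f_1-e_2,\ f_1-e_3}{f_1,\ 1-h+e_1-f_2,\ 1-h+e_1-f_3}.
\end{multline}
Letting $e_1,f_3\to\infty$, and writing $f=f_1+f_2-e_2-e_3$, we get
\begin{equation}\label{lim}
\hyp32{-h,\ e_2,\ e_3}{f_1,\ f_2}
=\frac{(f)_h}{(f_2)_h}\,\hyp32{-h,\ f_1-e_2,\ f_1-e_3}{f_1,\ f}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{two}]
Take $\be$ on the northern side with $z_0=j-1$, and put $C=c-1-m$ in \eqref{Fb}.
Then
\[
\lambda_C=(-1)^m\lambda\,\frac{(1+a+b-j)_m}{(2-c-j)_m},\qquad
\lambda=\frac{a!\,(c+j-2)!\,(a+b-j)!}{(a-j)!\,(j-1)!\,(N-1)!}.
\]
Also, by \eqref{mac},
\begin{equation}\label{ratio}
\frac{\M(H_{a,b,c-1})}{\M(H_{a,b,c})}=\frac{(c)_b}{(a+c)_b},\qquad
\frac{\M(H_{a-1,b,c})}{\M(H_{a,b,c})}=\frac{(a)_b}{(a+c)_b}.
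\end{equation}

(a) Here $\al=(b+c-i,a+i-1,0)$ and $g(\al)=0$. The terms of \eqref{Fb} have equal
signs, and
\[
|F_\be(\al)|=\lambda\binom{b+c-i}{b}\binom{a+i-1}{a}\,
\hyp32{i-c,\ 1+a+b-j,\ 1}{1+b,\ 2-c-j}.
\]
Apply \eqref{lim}, with the parameters in the order shown. The result is the
series in \eqref{adj} multiplied by
\[
\frac{(a+c-1)!\,(a+b-j)!\,(b+c-i)!\,(i+j-2)!}
{(N-1)!\,b!\,(a-j)!\,(c-i)!\,(i-1)!\,(j-1)!}.
\]
By \eqref{ratio}, this is the prefactor of \eqref{adj} divided by
$\M(H_{a,b,c})$.

(b) The number of tilings is invariant under $(i,b)\leftrightarrow(j,c)$. So is
\eqref{opp}, by \eqref{whip} with $h=j-1$, $e_1=1-i$ and $f_1=2+a-i-j$. For
$i\ge j$ all terms of \eqref{opp} are non-negative, because the two cancellations
leave products of consecutive integers ending at $b+i-j-1\ge0$ and $a-1\ge0$.
Hence \eqref{opp} is always non-negative, and it suffices to prove (b) up to sign
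for $i\le j$.

In that case $\al=(0,a+c-i,b+i-1)$ has $g(\al)=0$, and
\[
F_\be(\al)=\pm\lambda\binom{b+i-1}{b}\binom{a+c-i}{c-1}\,
\hyp43{1-i,\ 1+a+b-j,\ 1-c,\ 1}{2-c-j,\ 1+b,\ 2+a-i}.
\]
Apply \eqref{whip}, with the parameters in the order shown. The result is the
series in \eqref{opp} multiplied by
\[
\pm\frac{(a+b-j)!\,(a+c-i)!\,(c)_{j-1}(1+b-j)_{i-1}(2+a-i-j)_{i-1}}
{(N-1)!\,(a-j)!\,(i-1)!\,(j-1)!}.
\]
By \eqref{ratio}, this is up to sign the prefactor of \eqref{opp} divided by
$\M(H_{a,b,c})$.
\end{proof}

\subsection*{An $\al$ and a $\ce$ on the same side}
For a set $X$ of integers $x_1<x_2<\cdots$, let
$V(X)=\prod_{i<l}(x_l-x_i)/(l-i)$ be the product of \cite{CLP}. For
$X=\{0,\dots,b+k-1\}\cup\{N-c,\dots,N-1\}$, formula \eqref{mac} reads
$V(X)=\M(\bar H)$, which is the entry for $\al=u_j$ and $\ce_j$. For
$\al=(0,y,z)$ with $z\ge b+k$, the sum in \eqref{south} is
$(-1)^d\binom{z-p-1}{d}$. Therefore
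\[
|F_{\ce_j}(\al)|=\frac{\binom yc\binom zp\binom{z-p-1}{d}}{\binom{a+c+d}{c}}
=\prod_{w\in X\setminus\{p\}}\frac{|z-w|}{|p-w|}.
\]
So the entry is $V((X\setminus\{p\})\cup\{z\})$, as in \cite[Proposition 1]{CF}.

\subsection*{An $\al$ and a $\ce$ on different sides}
Remove from $H^{d+1}_{a,b,c}$ the northwestern dent $l$ units above the western
vertex, where $0\le l\le c+d$. Remove also a triangle of side $d$ from the
northeastern side, one unit from its lower end or one unit from its upper end.
Call the resulting regions $H_{a,b,c}(d,l)$ and $H'_{a,b,c}(d,l)$, respectively.

In $\bar H\setminus\{\al,\ce_j\}$, the triangles $\ce_1,\dots,\ce_{j-1}$ force
$j-1$ strips, and $\ce_{j+1},\dots,\ce_k$ force a triangular notch of side
$d=k-j$. What remains is congruent to
\begin{equation}\label{dict}
H_{c,a,p}(d,z-a)\ \text{ if $\al=(x,0,z)$},\qquad
H'_{p,a,c}(d,y-a)\ \text{ if $\al=(x,y,0)$, $x\ge p$}.
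\end{equation}

\begin{prop}[{\cite[Proposition 4.2]{Ciu}, \cite[Proposition 2]{CF}}]\label{notch}
Put
\begin{align*}
\rho(c)&=\frac{1}{(c+1)_{b+d}}\prod_{i=1}^{d+1}\prod_{j=1}^b(c+i+j-1),\\
P(c,l;w)&=(l+1)_b\,(c+d-l+1)_a\prod_{i=1}^a\prod_{j=1}^b(c+d+i+j)\\
&\quad\times\sum_{m=0}^d\frac{(-1)^m(l-d+m+1)_{d-m}(l+b+1)_m(w)_m(w+m+1)_{d-m}}
{m!\,(d-m)!}.
\end{align*}
Then\footnote{Our $d$ is called $k$ in the sources. The arXiv version of
\cite{CF} has two misprints in this proposition: $z$ appears for $c$ in one
factor, and the first constant appears as $\M(H_{a,b,c})$. The case $c=l=0$ shows
that it must be $\M(H_{a,b,d})$.}
\begin{align*}
\M(H_{a,b,c}(d,l))&=\M(H_{a,b,d})\,\frac{P(c,l;c+1)}{P(0,0;1)},\\
\M(H'_{a,b,c}(d,l))&=\binom{a+d}{d}\frac{\rho(c)\,P(c,l;l-d-c)}{\rho(0)\,P(0,0;-d)}.
\end{align*}
\end{prop}

\begin{proof}
Let $\sigma(w)=\sum_{i=0}^d(-1)^i\frac{(w)_i}{i!}\binom{b+l}{b+d-i}$. With the
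parameters renamed according to \eqref{dict}, Theorem~\ref{five}(iii) and
\eqref{bdry} give
\begin{equation}\label{sig}
\begin{aligned}
\M(H_{a,b,c}(d,l))&=\M(H_{a,b,c+d+1})\,
\frac{\binom{a+c+d-l}{a}}{\binom{a+b+d}{a}}\,|\sigma(c+1)|,\\
\M(H'_{a,b,c}(d,l))&=\M(H_{a+d+1,b,c})\,
\frac{\binom{a+c+d-l}{a}}{\binom{b+c+d}{c}}\,\sigma(l-d-c).
\end{aligned}
\end{equation}
The sum in the second line has non-negative terms. In the first, substituting
$\binom{b+l}{b+m}=\sum_{h=0}^l\frac{(b)_{l-h}}{(l-h)!}\binom hm$ with $m=d-i$,
and summing over $i$ by Chu--Vandermonde, gives
\[
(-1)^d\sigma(c+1)=\sum_{h=0}^l\frac{(b)_{l-h}}{(l-h)!}\binom{c+d-h}{d}\ge0.
\]

The polynomial $\sigma$ has degree $d$, and $\sigma(-m)=\binom{b+l+m}{b+d}$ for
$m=0,\dots,d$, again by Chu--Vandermonde. Lagrange interpolation at these points
says that
\[
P(c,l;w)=(b+d)!\,\sigma(w)\,(c+d-l+1)_a\prod_{i=1}^a\prod_{j=1}^b(c+d+i+j).
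\]
By \eqref{mac}, the two numbers \eqref{sig} are thus $P(c,l;c+1)$ and
$\rho(c)P(c,l;l-d-c)$, up to factors independent of $c$ and $l$. At $c=l=0$ we
have $|\sigma(1)|=\sigma(-d)=1$, so by \eqref{sig} and \eqref{ratio} they equal
$\M(H_{a,b,d})$ and $\binom{a+d}{d}$. This determines the factors.
\end{proof}

\section{Concluding remarks}

Equation \eqref{cols} explains the restriction to five sides in
Theorem~\ref{five}. For a dent on the southwestern side, the column of $K^{-1}$
contains a correction term which is a double sum. This term is a combination of
the columns of the $\ce_\nu$, so it drops out of the determinant in
Theorem~\ref{six}.

Formula \eqref{mac} enters Sections~\ref{functions} and~\ref{proofs} only as the
value of $\M(\bar H)$, and it can itself be recovered from them. For $k=1$ and
$\al=(0,c,a+b)$, Theorem~\ref{five}(iii) and \eqref{south} give
\[
\binom{a+c}{c}\M(H_{a,b,c+1})=\binom{a+b}{b}\M(H_{a,b+1,c}),
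\]
and \eqref{mac} follows by induction on $c$ from $\M(H_{a,b,0})=1$.

\begin{thebibliography}{99}

\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions},
Cambridge University Press, 1999.

\bibitem{CGJL} C. Chen, A. Guo, X. Jin and G. Liu, Trivariate monomial complete
intersections and plane partitions, arXiv:1008.1426.

\bibitem{Ciu} M. Ciucu, A generalization of Kuo condensation,
\emph{J. Combin. Theory Ser. A} 134 (2015), 221--241; arXiv:1404.5003.

\bibitem{CF} M. Ciucu and I. Fischer, Lozenge tilings of hexagons with arbitrary
dents, \emph{Adv. in Appl. Math.} 73 (2016), 1--22. Numbering as in
arXiv:1412.3945.

\bibitem{CLP} H. Cohn, M. Larsen and J. Propp, The shape of a typical boxed plane
partition, \emph{New York J. Math.} 4 (1998), 137--165.

\bibitem{CN} D. Cook II and U. Nagel, Enumerations of lozenge tilings, lattice
paths, and perfect matchings and the weak Lefschetz property, arXiv:1305.1314.

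\bibitem{Eis} T. Eisenk\"olbl, Rhombus tilings of a hexagon with three fixed
border tiles, \emph{J. Combin. Theory Ser. A} 88 (1999), 368--378.

\bibitem{Gil} T. Gilmore, Inverting the Kasteleyn matrix for holey hexagons,
arXiv:1701.07092.

\bibitem{Kas} P. W. Kasteleyn, Graph theory and crystal physics, in
\emph{Graph Theory and Theoretical Physics}, Academic Press, 1967, 43--110.

\bibitem{Ken} R. Kenyon, Local statistics of lattice dimers,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 591--618.

\bibitem{Kuo} E. H. Kuo, Applications of graphical condensation for enumerating
matchings and tilings, \emph{Theoret. Comput. Sci.} 319 (2004), 29--57.

\bibitem{MacM} P. A. MacMahon, \emph{Combinatory Analysis}, vol.~2, Cambridge
University Press, 1916.

\bibitem{Pet} L. Petrov, Asymptotics of random lozenge tilings via
Gelfand--Tsetlin schemes, \emph{Probab. Theory Related Fields} 160 (2014),
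429--487; arXiv:1202.3901.

\end{thebibliography}

\end{document}
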